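\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\newcommand{\term}[1]{\textit{#1}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\skein}{\mathscr{S}}
\newcommand{\per}{\mathcal{P}}
\newcommand{\mul}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ann}{A_{\mathrm{ann}}}
\newcommand{\Lotimes}{\otimes^{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Global dimension and noncommutative resolutions of skein algebras}
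\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where the Kauffman bracket skein algebra of a punctured surface has finite global dimension, for every punctured surface of negative Euler characteristic and every value of $q$. The only obstruction is an explicit resonance between $q$ and the values of the peripheral curves. The same criterion holds for the sliced skein algebra when no peripheral value is $\pm2$. At roots of unity, these nonresonant sliced skein algebras are twisted noncommutative crepant resolutions of the sliced character varieties. The main tool is a Temperley--Lieb algebra of the surface, which contains the skein algebra as a corner and always has finite global dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma=\Sigma_{g,v}$ be the oriented surface of genus $g$ with $v\ge1$ punctures, and assume that
\[M:=-\chi(\Sigma)=2g-2+v\ge1.\]
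For $q\in\cx^\times$, the skein algebra $S=\skein_q(\Sigma)$ is the algebra of framed links in $\Sigma\times(0,1)$ in which a crossing equals $q$ times one smoothing plus $q^{-1}$ times the other, and a trivial loop equals $-q^2-q^{-2}$. It is a quantization of the $SL_2$-character variety. The peripheral curves generate a central polynomial ring $\per=\cx[p_1,\dotsc,p_v]$. A point $\vec w\in\cx^v$, with maximal ideal $\fm\subset\per$, gives the localization $S_\fm=S\otimes_\per\per_\fm$ and the \term{sliced skein algebra} $S_{\vec w}=S/\fm S$.

Character varieties are usually singular. We ask whether their quantizations are, where a noncommutative algebra counts as nonsingular if it has finite global dimension. At a root of unity this question lies behind the study of Azumaya loci. In that case $S$ is finite over its center $Z$ \cite{FKL1}, and the following is known.

\begin{thm}[\cite{FKL3}]\label{thm-FKL}
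Suppose $q$ is a root of unity. Then $S_{\vec w}$ is a domain with the same PI degree as $S$. Its center $Z_{\vec w}$ is the coordinate ring of a sliced character variety, or of a finite quotient of one. Every smooth point of $Z_{\vec w}$ is an Azumaya point.
\end{thm}

The converse fails in an interesting way. Write $w_i=\eta_i+\eta_i^{-1}$. Yu \cite{Yu} showed that the Azumaya locus of $\skein_q(\Sigma_{1,1})$ is the smooth locus of $Z$, whereas $\skein_q(\Sigma_{0,4})$ has a family of singular Azumaya points, lying over $\eta_1\eta_2\eta_3\eta_4=1$. An algebra of finite global dimension has no singular Azumaya points \cite{BG}. So the second algebra is itself singular along this hypersurface.

We show that this is the first case of a general law, which has nothing to do with roots of unity. Call $\vec w$ \term{resonant} if, for some choice of the $\eta_i$,
\begin{equation}\label{eq-res}
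(-\eta_1)(-\eta_2)\dotsm(-\eta_v)=q^{2(M-m)}\qquad\text{for some }m\in\{2,4,\dotsc,2M-2\}.
\end{equation}
Nothing is resonant for $\Sigma_{1,1}$, and for $\Sigma_{0,4}$ this is Yu's hypersurface.

\begin{thm}[Theorems~\ref{thm-res}, \ref{thm-sliced} and \ref{thm-nccr}]\label{thm-main}
Let $q\in\cx^\times$ and $\vec w\in\cx^v$ be arbitrary.
\begin{enumerate}
\item $S_\fm$ has finite global dimension if and only if $\vec w$ is not resonant. Moreover, $S$ has finite global dimension if and only if $\chi(\Sigma)=-1$.
\item If $\vec w$ is resonant, then $S_{\vec w}$ has infinite global dimension.
\item If $\vec w$ is not resonant and no $w_i$ is $\pm2$, then $S_{\vec w}$ has finite global dimension.
\item If, in addition to the hypotheses of (3), $q$ is a root of unity, then $S_{\vec w}$ is a twisted noncommutative crepant resolution of $Z_{\vec w}$, of global dimension $6g-6+2v$.
\end{enumerate}
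\end{thm}

The slices in (4) include many singular ones. For example, a slice can contain reducible characters as soon as $\prod(-\eta_i)$ is a suitable root of unity, and \eqref{eq-res} excludes at most $M-1$ values of this product, whatever the order of $q$. So the quantization often resolves the singularities of its own center.

The singularities that remain in $S$ can be resolved all at once. Let $\Lambda$ be the skein algebra of tangles in $\Sigma\times[0,1]$ that have an even number of endpoints, at most $2M-2$, on each of the two faces. We call it the \term{Temperley--Lieb algebra} of $\Sigma$. The empty tangle is an idempotent $e$ with $e\Lambda e=S$.

\begin{thm}[Theorem~\ref{thm-TL}]\label{thm-intro-TL}
For every $q\in\cx^\times$, the algebra $\Lambda$ has finite global dimension.
\end{thm}

We do not treat closed surfaces. We also do not decide in general what happens to $S_{\vec w}$ when $\vec w$ is not resonant and some $w_i=\pm2$. That hypothesis cannot simply be dropped from (3), because by \cite{Yu} the slices $w=\pm2$ of $\Sigma_{1,1}$ have singular Azumaya points when $q^2$ has odd order.

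The sliced algebras of $\Sigma_{1,1}$ and $\Sigma_{0,4}$ are spherical double affine Hecke algebras of rank one, whose homological properties were studied by Oblomkov \cite{Ob}. The simplest additive analogue of our problem is Stafford's theorem on primitive quotients of $U(\mathfrak{sl}_2)$ \cite{St}. We know of no earlier result for larger surfaces with $q\ne\pm1$.

Several of our ideas are borrowed. At $q=\pm1$, Theorem~\ref{thm-intro-TL} is a case of the construction of \v{S}penko and Van den Bergh \cite{SV}, and Lemma~\ref{lemma-window} adapts their method. The use of duality in Proposition~\ref{prop-infinite} and the \v{C}ech complex of Section~\ref{sec-sliced} are modeled on localization theory \cite{BMR,MN}. The resolution of the diagonal is obtained by twisting one of Bichon \cite{Bi}.

\section{Kauffman bracket skein algebra}

This section collects the facts we use about quantum $SL_2$ and stated skein algebras. They hold for every $q$. Modules are left modules unless we say otherwise.

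The algebra $S$ is Noetherian \cite{PS} and free over $\per$. Over an algebra of countable dimension, a flat module of countable dimension has projective dimension at most $1$ \cite{Je}. So for the algebras below, finite weak dimension implies finite global dimension.

\subsection{Comodules}

Let $H=\mathcal O_{q^2}(SL_2)$, and let $V$ be its two-dimensional comodule, with weights $\pm1$. Let $B$ be the Borel subgroup that stabilizes highest weight lines, and let $\chi_d$ be the one-dimensional $B$-comodule of weight $d$. Write $\nabla_d$ and $\Delta_d$ for the induced and Weyl comodules of highest weight $d\ge0$. A \term{good filtration} is an ascending filtration whose layers are sums of $\nabla_d$'s. The following facts are standard; see \cite{APW,Do}.

\begin{enumerate}[(C1)]
\item Crossingless matchings form a basis of $\Hom_H(V^{\otimes a},V^{\otimes b})$. Tensor products of comodules with good filtrations have good filtrations. If $X$ has one, then $\Ext_H^{>0}(V^{\otimes a},X)=\Ext_H^{>0}(\Delta_d,X)=0$, and $X$ has a functorial filtration with layers $\nabla_d\otimes\Hom_H(\Delta_d,X)$.
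\item The kernel of $V^{\otimes d}\to\nabla_d$ has a good filtration. Hence $\nabla_d$ has a finite resolution that starts with $V^{\otimes d}$ and whose $s$-th term is a sum of powers $V^{\otimes j}$ with $j\le d-2s$ and $j\equiv d\pmod2$. Dually, $\Delta_d$ has such a coresolution.
\item Derived induction from $B$ satisfies Frobenius reciprocity and the tensor identity. We have $\RInd\chi_{-d}=\nabla_d$ for $d\ge0$ and $\RInd\chi_{-d}=\Delta_{-d-2}[-1]$ for $d\le-2$. For an $H$-comodule $Y$, Serre duality says that $\RInd$ induces an isomorphism
\[\RHom_B(\chi_{-d},Y\otimes\chi_2)\cong\RHom_H(\RInd\chi_{-d},Y[-1]).\]
\item If all weights of a $B$-comodule $X$ are negative, then $R\Gamma(B,X)=0$.
\end{enumerate}

\subsection{Stated skein algebra}

Open the first puncture into a boundary circle carrying one boundary edge, and let $A$ be the stated skein algebra of the resulting surface \cite{Le,CL}. It is a domain and a right $H$-comodule algebra. The weight of a stated diagram is the sum of its states, so all weights are even.

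The surface is a disk with
\[k=M+1\]
bands. We use $2g$ bands for the handles, and $v-1$ \term{inner} bands, each of which has adjacent ends and surrounds one of the punctures $2,\dotsc,v$. The ring $\per'=\cx[p_2,\dotsc,p_v]$ is central in $A$.

\begin{enumerate}[(S1)]
\item Each band contributes a copy of $H$, and the resulting map $H^{\otimes k}\to A$ is a linear isomorphism \cite{LY}. The $2k$ ends of the bands give $2k$ commuting coactions on $H^{\otimes k}$. By the height exchange relation, the product of $A$ is the product of $H^{\otimes k}$ twisted by the braidings between these coactions. In other words, multiplying the $2k$ coactions defines a functor from $H^{\otimes2k}$-comodules to $H$-comodules, the braiding makes this functor monoidal, and it takes $H^{\otimes k}$ to $A$. See \cite{BBJ,CL}.
\item For $\vec n\in\ints^k$, let $F_{\vec n}A$ be spanned by diagrams with at most $n_i$ strands in the $i$-th band. These spaces are finite dimensional, and the layers of the filtration are $\bigotimes_i(\nabla_{n_i}\otimes\nabla_{n_i})$. So $A$ has a good filtration.
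\item An arc that runs once around an annulus generates the reflection equation algebra $\ann$; see \cite{BR,CL}. Let $c$ and $f$ be this arc with states $++$ and $--$, and let $p$ be the core loop, which is central. A scalar multiple $u$ of the same arc with one of the mixed states has the following properties. The elements $c$ and $u$ span a nonsplit $B$-subcomodule, and
\begin{equation}\label{eq-HC}
u(p-u)\equiv1\pmod{\ann c}.
\end{equation}
The monomials $f^lp^ju^\delta$ with $l,j\ge0$ and $\delta\in\{0,1\}$ form a basis of $\ann/\ann c$, compatible with the filtration by the number of strands.
\item For the arc parallel to the boundary circle, $p=p_1$ and $u$ is the ``bad arc''. It satisfies $ux=q^{\pm2d}xu$ for all $x\in A$ of weight $d$, with a sign that depends only on conventions \cite{LY}.
\end{enumerate}

Reflection in the vertical direction identifies $A^{\mathrm{op}}$ and $H^{\mathrm{op}}$ with the same algebras at $q^{-1}$. So every statement below has a \term{mirror image} in which left and right are exchanged.

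An \term{$(A,H)$-module} is an $A$-module with a compatible $H$-coaction, and \term{$(A,B)$-modules} are defined likewise. For an $(A,B)$-module $X$, we put $X(d)=X\otimes\chi_{-d}$.

\subsection{Temperley--Lieb algebra}

Let $e_m\in\Lambda$ be the tangle made of $m$ vertical strands, so that $1=e_0+e_2+\dots+e_{2M-2}$ and $e=e_0$. The peripheral curves are central in $\Lambda$. Put
\[U=\bigoplus_{j=0}^{M-1}V^{\otimes2j}.\]
Moving the endpoints of a tangle to the boundary edge and summing over states turns it into a map of $(A,H)$-modules. This operation respects composition, by the relation that expands an arc along the boundary as a sum over states.

\begin{lemma}\label{lemma-ident}
The skein module of tangles with $m$ endpoints on the boundary edge is isomorphic to $\Hom_H(V^{\otimes m},A)$. Hence $\Lambda=\Hom_H(U,A\otimes U)$ is the opposite of the endomorphism algebra of the $(A,H)$-module $A\otimes U$.
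\end{lemma}

\begin{proof}
The skein module is spanned by diagrams that consist of $n_i$ parallel strands in the $i$-th band and a crossingless matching in the disk, with no arc returning to the same end of a band. Fix $\vec n$. By (C1) and (C2), crossingless matchings span $\Hom_H(V^{\otimes m},\bigotimes_i\nabla_{n_i}\otimes\nabla_{n_i})$, and the ones with a returning arc vanish there. The dimension of this space does not depend on $q$, and at $q=-1$ it is the number of remaining matchings. So these form a basis. Now use (S2). The second claim follows since $V$ is self-dual.
\end{proof}

Every $(A,B)$-module $X$ therefore gives a complex of $\Lambda$-modules
\[G(X)=\RHom_{A,B}(A\otimes U,X)=\RHom_B(U,X),\qquad e_jG(X)=\RHom_B(V^{\otimes j},X).\]
We have $G(A\otimes V^{\otimes j})=\Lambda e_j$ for even $j\le 2M-2$. For even $d$, put
\[P(d)=G(A(d))=\RHom_H(U,A\otimes\RInd\chi_{-d}).\]
If $d\ge0$, this is the module $\Hom_H(U,A\otimes\nabla_d)$. Also $P(0)=\Lambda e$ and $P(-2)=\Lambda e[-1]$.

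\section{Global dimension of the Temperley--Lieb algebra}

\begin{theorem}\label{thm-TL}
For every $q$, the algebra $\Lambda$ has finite global dimension.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma-window} and its mirror image, there is a bound $C$ on the flat dimensions of all the left modules $P(d)$, $d\ge0$, and of their right-handed versions $P'(d)=\Hom_H(\Delta_d,A\otimes U)$. By Proposition~\ref{prop-diag}, the bimodule $\Lambda$ has a resolution of length $3k$ whose terms have ascending filtrations with layers $P(d)\otimes P'(d')$.

For a right module $N'$ and a left module $N$, the complex
\[N'\Lotimes_\Lambda\bigl(P(d)\otimes P'(d')\bigr)\Lotimes_\Lambda N=\bigl(N'\Lotimes_\Lambda P(d)\bigr)\otimes\bigl(P'(d')\Lotimes_\Lambda N\bigr)\]
has no homology above degree $2C$. Hence $\Tor^\Lambda_s(N',N)=0$ for $s>2C+3k$.
\end{proof}

\subsection{Koszul complexes}

Let $c_i\in A$ be the core of the $i$-th band with both states positive. These arcs are disjoint, so they commute up to powers of $q$. They generate a quantum polynomial ring $R$, with augmentation ideal $R_+$. Each $c_i$ is a highest weight vector of weight $2$, so right multiplication by $c_i$ is a map of $(A,B)$-modules $A(d-2)\to A(d)$. Put $Q=A/AR_+$.

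\begin{lemma}\label{lemma-Koszul}
We have $\Tor^R_s(A,\cx)=0$ for $s>0$. The weights of $Q$ are at most $0$, its weight zero space $Q_0$ is nonzero, and each of its weight spaces is free over $\per'$.
\end{lemma}

\begin{proof}
A monomial in $H^{\otimes k}$ has a weight at each end of each band. Number the ends in order along the boundary edge, but give the two ends of an inner band the same number. Filter $A$ by the sum over all ends of the number times the weight. The braiding is triangular with respect to weights. So, with the appropriate direction of numbering, this is an algebra filtration, and $\gr A$ is a twist of $H^{\otimes2g}\otimes\ann^{\otimes(v-1)}$ by a bicharacter of the weights.

The Koszul complex that computes $\Tor^R(A,\cx)$ has one copy of $A$ for each $I\subset\{1,\dotsc,k\}$. It is the union of the finite dimensional subcomplexes whose $I$-th term is $F_{\vec n-\vec 1_I}A$. After rescaling basis vectors, the associated graded of such a subcomplex is a tensor product of $k$ complexes
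\[F_{n_i-1}\xrightarrow{\ \cdot c_i\ }F_{n_i},\]
taken in $H$ or in $\ann$. These maps are injective. So the subcomplex is exact except at the end, and products of bases of the $k$ cokernels lift to a basis of its cokernel.

In $H$, with generators $x_{\pm\pm}$ and $c_i=x_{++}$, the cokernel has a basis of monomials $x_{--}^lx_{+-}^j$ and $x_{--}^lx_{-+}^j$. In $\ann$ it has the basis of (S3). All these monomials have weight $-2l\le0$, and the central elements $p_2,\dotsc,p_v$ occur in them with arbitrary exponents. This proves the remaining claims.
\end{proof}

Together with (C4), the lemma gives
\begin{equation}\label{eq-vanish}
e_jG(Q(d))=0\qquad\text{for }d>j.
\end{equation}

\begin{lemma}\label{lemma-window}
The modules $P(d)$, for even $d\ge0$, have uniformly bounded projective dimension.
\end{lemma}

\begin{proof}
For $d\le2M-2$, the resolution in (C2) gives a finite projective resolution of $P(d)$. Suppose $d\ge2M$, and let $j=(d-2M+2)/2$. The ideal $R_+^j$ has a graded free resolution whose $i$-th term is generated in degree $j+i$, for $0\le i\le M$. Indeed, this holds for a commutative polynomial ring in $M+1$ variables, and $R$ is a twist of one by a bicharacter.

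By Lemma~\ref{lemma-Koszul}, the resulting resolution of $R/R_+^j$ stays exact after applying $A\otimes_R-$. We obtain a resolution of $(A/AR_+^j)(d)$ whose first term is $A(d)$, and whose other terms are sums of
\[A(2M-2),\ A(2M-4),\ \dotsc,\ A(0),\ A(-2).\]
The module $(A/AR_+^j)(d)$ has a finite filtration by sums of $Q(d-2i)$ with $0\le i<j$. Since $d-2i\ge2M$, the functor $G$ kills it by \eqref{eq-vanish}. So $P(d)$ is an iterated extension of sums of $P(2M-2),\dotsc,P(-2)$, placed in homological degrees $0,\dotsc,M$. This bounds its projective dimension independently of $d$.
\end{proof}

\subsection{Resolution of the diagonal}

\begin{proposition}\label{prop-diag}
The bimodule $\Lambda$ has a resolution of length $3k$ whose terms have ascending filtrations with layers $P(d)\otimes P'(d')$, where $d,d'\ge0$ are even.
\end{proposition}

\begin{proof}
Bichon \cite[Theorem~5.1]{Bi} resolves the counit of $H$ by the free Yetter--Drinfeld modules on the comodules $\cx$, $V^*\otimes V$, $V^*\otimes V$, $\cx$. Under the equivalence between Yetter--Drinfeld modules and Hopf bimodules, this is a resolution of $H$ by bimodules $H\otimes E\otimes H$, with $E$ in the same list, compatible with both coactions. Take its $k$-th tensor power and apply the monoidal functor of (S1). The result is an $H$-equivariant resolution of $A$, of length $3k$, by bimodules $A\otimes E\otimes A$, where each $E$ is a sum of even tensor powers of $V$.

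Tensor this resolution over $A$ with $A\otimes U$, and apply $\Hom_H(U,-)$. All terms have good filtrations and the resolution is finite, so it stays exact. We obtain a resolution of $\Lambda$ by the bimodules $\Hom_H(U,A\otimes E\otimes(A\otimes U))$. The right action of $\Lambda$ comes from the last factor $A\otimes U$, so it preserves the functorial filtration of that factor from (C1). The layers are
\[\Hom_H(U,A\otimes E\otimes\nabla_{d'})\otimes P'(d').\]
Finally, a good filtration of $E\otimes\nabla_{d'}$ filters the first factor by modules $P(d)$.
\end{proof}

\section{Resonance}

\begin{theorem}\label{thm-res}
If $\vec w$ is not resonant, then $S_\fm$ is Morita equivalent to $\Lambda_\fm$ and has finite global dimension. If $\vec w$ is resonant, then both $S_\fm$ and $S_{\vec w}$ have infinite global dimension.
\end{theorem}

\begin{proof}
Suppose $\vec w$ is not resonant. By Lemma~\ref{lemma-Heis}, $e_m\in\Lambda_\fm e_{m-2}\Lambda_\fm$ for $m=2,\dotsc,2M-2$. So $\Lambda_\fm=\Lambda_\fm e\Lambda_\fm$, which gives the Morita equivalence, and Theorem~\ref{thm-TL} applies.

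Both $S_\fm$ and $S_{\vec w}$ have finite flat dimension over $S$. If either had finite global dimension, then every $S$-module killed by $\fm$ would have finite flat dimension. Proposition~\ref{prop-infinite} rules this out when $\vec w$ is resonant.
\end{proof}

If $M=1$, then $S=\Lambda$. If $M\ge2$, then resonant points exist. This gives the last sentence of Theorem~\ref{thm-main}(1).

\subsection{Removing strands}

Writing $p_i=y_i+y_i^{-1}$, define
\[\Phi_m=\prod_{\vec\epsilon\in\{\pm1\}^v}\Bigl(\prod_{i=1}^v(-y_i)^{\epsilon_i}-q^{2(M-m)}\Bigr)\in\per.\]
Then $\vec w$ is resonant exactly when $\Phi_m(\vec w)=0$ for some $m\in\{2,4,\dotsc,2M-2\}$. Up to a nonzero constant, $\Phi_m$ is monic in $p_1$. Its zero set is the image of a translate of a torus, so it is irreducible.

\begin{lemma}\label{lemma-Heis}
For $m\in\{2,4,\dotsc,2M-2\}$, we have $\Phi_me_m\in\Lambda e_{m-2}\Lambda$.
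\end{lemma}

\begin{proof}
We compute with framed braids in $e_m\Lambda e_m$, modulo $e_m\Lambda e_{m-2}\Lambda e_m$. By the skein relation, the counterclockwise half twist $\sigma$ of two strands becomes the scalar $q^{\pm1}$. The zero set of $\Phi_m$, and $\Phi_m$ itself up to a constant, are unchanged when $q$ is inverted. So we may assume $\sigma=q$. A counterclockwise turn of the framing of one strand is then $t=-q^3$.

Let $C$ be an oriented simple closed curve through the first of the $m$ points, avoiding the others. Let $x(C)$ be the braid that moves the first point once along $C$, with its framing following the tangent vector. Suppose the region to the left of $C$ contains none of the other points. We use three relations.
\begin{enumerate}[(a)]
\item If the region is a disk around the $i$-th puncture, put $y_i=q^{-1}x(C)$. Resolving one crossing gives $p_i=y_i+y_i^{-1}$. The $y_i$ commute, since conjugation by $\sigma$ moves one of two such loops to the second strand, where it is disjoint from the other.
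\item If the region is a one-holed torus, then $x(C)$ is $t^{-1}$ times the commutator of the two generators of the handle. This commutator equals $\sigma^2$, by the Heisenberg relation that holds in a surface braid group once $\sigma$ is central \cite{BGG,BPS}. So $x(C)=t^{-1}q^2$.
\item If the region is the boundary sum of those for $C'$ and $C''$, then $x(C)=t^{-1}x(C')x(C'')$.
\end{enumerate}
Now let $C$ have all handles and punctures on its left. On its right is a disk containing the other $m-1$ points, so $x(C)=t^{-1}\sigma^{-2(m-1)}$. Comparing this with (a)--(c) gives
\[t^{-(g+v-1)}(t^{-1}q^2)^g\prod_{i=1}^v(qy_i)=t^{-1}q^{-2(m-1)}.\]
This simplifies to $\prod_i(-y_i)=q^{2(M-m)}$, so one factor of $\Phi_m$ vanishes.
\end{proof}

\subsection{Modules that the skein algebra does not see}

In this subsection $M\ge2$. For $m\in\{2,4,\dotsc,2M-2\}$, put $Y_m=G(Q(m))$. By \eqref{eq-vanish}, $e_jY_m=0$ for $j<m$. Let $\bar\Lambda=\Lambda\Lotimes_\per\per/\fm$ be the Koszul complex of $p_1-w_1,\dotsc,p_v-w_v$ on $\Lambda$.

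\begin{lemma}\label{lemma-Y}
\leavevmode
\begin{enumerate}
\item $Y_m$ is a module. It has a finite resolution by finitely generated projective modules, whose term in degree $0$ is $\Lambda e_m$ and whose term in degree $1$ is a sum of modules $\Lambda e_j$ with $j<m$.
\item $\RHom_\Lambda(Y_m,\Lambda e)=0$, and $\Ext^n_\Lambda(Y_m,\bar\Lambda)=0$ for $n\le0$.
\item If $\Phi_m(\vec w)=0$, then $Y_m\ne\fm Y_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Koszul complex resolves $Q(m)$ by sums of $A(m-2i)$, in homological degrees $0\le i\le k$. All the twists $d=m-2i$ satisfy $-2M\le d\le2M-2$. So (C2) and (C3) represent each $P(d)$ by a finite complex of sums of modules $\Lambda e_j$. Assemble these into a complex that represents $Y_m$.

The twists $d\ge0$ contribute to total degrees $n\ge0$, with $j\le m-2n$. The twists $d<0$ contribute to degrees $n$ with $0\le j\le2n-m$. So the complex lies in homological degrees $n\ge0$ and has the stated first two terms. Since $G$ is a right derived functor, it has no homology in positive degrees.

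(2) By Serre duality and Lemma~\ref{lemma-ident}, the functor $G$ induces an isomorphism
\[\RHom_{A,B}(X,A\otimes U\otimes\chi_2)\cong\RHom_\Lambda(G(X),\Lambda[-1])\]
for $X=A(d)$ with $-2M\le d\le2M-2$, because $\RInd\chi_{-d}$ is then a finite complex of summands of sums of $U$. So it is also an isomorphism for $X=Q(m)$.

The dual of the Koszul complex is the Koszul complex for left multiplication by the $c_i$. By the mirror image of Lemma~\ref{lemma-Koszul}, its only cohomology is $Q'=A/R_+A$, in degree $k$. Therefore
\begin{equation}\label{eq-dual}
\RHom_\Lambda(Y_m,\Lambda)\cong R\Gamma(B,\chi_{m-2k}\otimes Q'\otimes U\otimes\chi_2)[-M].
\end{equation}
The module $\Lambda e$ corresponds to the trivial summand of $U$. For that summand all weights on the right are at most $m-2M<0$, so (C4) gives the first claim.

Since $Q'$ is free over $\per'$, the complex \eqref{eq-dual} still lies in cohomological degrees at least $M$ after we take the Koszul complex of $p_2-w_2,\dotsc,p_v-w_v$. Taking the cone of $p_1-w_1$ lowers this bound to $M-1\ge1$. This is the second claim.

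(3) The lowest weight of $V^{\otimes m}$ and the highest weight of $Q(m)$ are both $-m$. So
\[e_mY_m=\Hom_B(V^{\otimes m},Q(m))=Q_0,\]
which is a nonzero free $\per'$-module. By Lemma~\ref{lemma-Heis} it is a module over $O=\per/(\Phi_m)$. As $\Phi_m$ is monic in $p_1$, the ring $O$ is finite free over $\per'$, and $\Hom_{\per'}(O,\per')\cong O$. Thus $Q_0$ embeds in the free $O$-module $\Hom_{\per'}(O,Q_0)$.

The ring $O$ has a single associated prime, and that prime is contained in $\fm$. Krull's intersection theorem gives $\bigcap_n\fm^nO=0$. Hence $\fm Q_0\ne Q_0$.
\end{proof}

\begin{lemma}\label{lemma-devissage}
Let $X$ be a bounded complex of $\Lambda$-modules and $n_0\in\ints$. Suppose $\Ext^n_\Lambda(Y_m,X)=0$ for all $m$ and all $n\le n_0$. Then $\Ext^n_\Lambda(L,X)=0$ for all $n\le n_0$ and all modules $L$ with $eL=0$.
\end{lemma}

\begin{proof}
We use induction on $n$. The claim is clear for very negative $n$. Filtering $L$ by the submodules $\sum_{j\le m}\Lambda e_jL$, we may assume that $L$ is generated by $e_mL$ and that $e_jL=0$ for $j<m$. By Lemma~\ref{lemma-Y}(1), $L$ is then a quotient of a sum of copies of $Y_m$. The kernel $L'$ satisfies $eL'=0$, and $\Ext^n(L,X)$ is a quotient of $\Ext^{n-1}(L',X)=0$.
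\end{proof}

\begin{proposition}\label{prop-infinite}
If $\vec w$ is resonant, then some $S$-module killed by $\fm$ has infinite flat dimension.
\end{proposition}

\begin{proof}
Suppose not. The homology modules of $e\bar\Lambda$ are killed by $\fm$ and have countable dimension, so $e\bar\Lambda$ has a finite projective resolution over $S$. Then $X=\Lambda e\Lotimes_Se\bar\Lambda$ is a bounded complex of summands of sums of copies of $\Lambda e$. Complete the multiplication map to a triangle
\[X\to\bar\Lambda\to C\to X[1].\]
The homology of $C$ is bounded, lies in nonnegative homological degrees, and is killed by $e$.

By parts (1) and (2) of Lemma~\ref{lemma-Y}, $\RHom(Y_m,X)=0$ for all $m$. So $\RHom(C,X)=0$ by Lemma~\ref{lemma-devissage}. The triangle therefore splits, and $C$ is a summand of $\bar\Lambda$. The same two lemmas give $\Hom(C,\bar\Lambda)=0$. Hence $C=0$ and $\bar\Lambda\cong X$.

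It follows that $\RHom_\Lambda(\bar\Lambda,L)=\RHom_S(e\bar\Lambda,eL)=0$ whenever $eL=0$. Choose $m$ with $\Phi_m(\vec w)=0$, and take $L=Y_m/\fm Y_m$. This module is nonzero by Lemma~\ref{lemma-Y}(3), so it receives a nonzero map from $H_0(\bar\Lambda)=\Lambda/\fm\Lambda$. This is a contradiction.
\end{proof}

\section{Sliced skein algebra}\label{sec-sliced}

Finite global dimension does not in general pass to the quotient by a central element, since that element may have critical points. We exclude critical points by covering $S$ with charts on which a peripheral curve can be rescaled.

\begin{theorem}\label{thm-sliced}
If $\vec w$ is not resonant and no $w_i$ is $\pm2$, then $S_{\vec w}$ has finite global dimension.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-res}, $S_\fm$ has finite global dimension. Divide by the elements $p_i-w_i$ one at a time. At each step, renumber the punctures so that the next one is the first, and apply Proposition~\ref{prop-slice}.
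\end{proof}

\subsection{Charts}

Let $\mul_d=H^0(B,A(d))$ be the space of highest weight vectors of weight $d$. By Lemma~\ref{lemma-ident} and (C2), it is spanned by the diagrams with $d$ endpoints, all with positive state. So $\mul=\bigoplus_d\mul_d$ is Muller's skein algebra, and $\mul_0=S$.

We recall three of its properties \cite{Mu,Le}. Simple diagrams form a basis. The product of two simple diagrams that do not cross is their union, times a power of $q^{1/2}$. Multiplication by a high power of an arc turns any element into a combination of diagrams that do not cross that arc.

For nonempty $I\subset\{1,\dotsc,k\}$, we can therefore form the Ore localization $\mul_I=\mul[c_i^{-1}:i\in I]$. It has a basis consisting of Laurent monomials in these $c_i$, multiplied by simple diagrams that neither cross nor contain them. Let $\partial\in\mul_2$ be the arc parallel to the boundary circle. It crosses no simple diagram, so it is a normal element. Define
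\[T_I=\text{the weight zero part of }\mul_I/\mul_I\partial.\]

\begin{lemma}\label{lemma-chart}
The algebras $T_I$ contain compatible central units $\eta$ with the following properties.
\begin{enumerate}
\item $p_1=\eta+\eta^{-1}$.
\item The \v{C}ech complex of $S$-bimodules
\[0\to S\oplus S\eta\to\bigoplus_{|I|=1}T_I\to\bigoplus_{|I|=2}T_I\to\dots\to T_{\{1,\dotsc,k\}}\to0\]
is exact, where $S\oplus S\eta$ is free of rank two over $S$.
\item $T_I$ is free over $\per'$. It has a $\ints$-grading in which $\per'$ has degree zero and $\eta$ is homogeneous of nonzero degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar A=A/A\partial$, so that $0\to A(d-2)\to A(d)\to\bar A(d)\to0$ is exact. For $d\ge2$, (C3) gives $R\Gamma(B,\bar A(d))=\mul_d/\mul_{d-2}\partial$. For $d=0$ there is again no higher cohomology, and we have an exact sequence
\[0\to S\to H^0(B,\bar A)\to H^1(B,A\otimes\chi_2)=S\otimes H^1(B,\chi_2)\to0.\]
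Let $u$ be the bad arc of (S4). By (S3), $u$ is invariant modulo $A\partial$, and it maps to a generator of $H^1(B,\chi_2)\cong\cx$. So $H^0(B,\bar A)=S\oplus Su$.

Right multiplication by $\mul$ is well defined on $\bar A$. Consider the Koszul complex of $c_1^n,\dotsc,c_k^n$,
\[\bar A\to\bar A(2n)^{\oplus k}\to\dots\to\bar A(2nk).\]
It is the cone of a map between the corresponding complexes for $A(-2)$ and for $A$. By Lemma~\ref{lemma-Koszul}, each of those has a single cohomology module, whose weights are at most
\[2(n-1)k-2nk+2=2-2k<0.\]
So $R\Gamma(B,-)$ kills the complex. Its terms have no higher cohomology, so it is exact after taking $H^0(B,-)$. The colimit over $n$ is the complex in (2), with $\eta$ defined as the image of $u$.

Left multiplication by $u$ on highest weight vectors of $\bar A$ commutes with right multiplication by $\mul$. So on $\mul_I/\mul_I\partial$ it is left multiplication by $\eta$. By (S4),
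\begin{equation}\label{eq-eta}
\eta x=q^{\pm2d}x\eta\qquad\text{for $x$ of weight $d$}.
\end{equation}
In particular, $\eta$ is central in $T_I$. Equation \eqref{eq-HC} gives $\eta(p_1-\eta)=1$, which proves (1).

The basis elements of $\mul_I$ that have weight zero and do not contain $\partial$ form a basis of $T_I$. Hence $T_I$ is free over $\per'$. Fix $i\in I$. Each basis element $x$ satisfies $c_ix=q^{\delta(x)}xc_i$, with an integer $\delta(x)$ that does not depend on $q$. When $q$ is an indeterminate, $\delta$ is clearly an algebra grading, and so it is one for every $q$.

It remains to find the degree of $\eta$. The relation that exchanges the states of two adjacent endpoints shows that $\eta$ is a scalar multiple of $c_i'c_i^{-1}$, where the arc $c_i'$ is obtained by joining an end of $c_i$ to the adjacent end of $\partial$. This arc does not cross $c_i$, so $\eta$ is homogeneous. Its degree is $\pm4$, by \eqref{eq-eta} for generic $q$.
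\end{proof}

\subsection{Fixing one peripheral curve}

\begin{proposition}\label{prop-slice}
Let $J\subset\{2,\dotsc,v\}$, and put $S'=S_\fm/(p_j-w_j:j\in J)$. If $S'$ has finite global dimension and $w_1\ne\pm2$, then $S''=S'/(p_1-w_1)$ has finite global dimension.
\end{proposition}

\begin{proof}
Put $h=p_1-w_1$. Let $T'_I$ and $T''_I$ be obtained from $T_I$ by the same base changes that give $S'$ and $S''$. The element
\[h=\eta^{-1}(\eta-\eta_1)(\eta-\eta_1^{-1})\]
is not a zero divisor in $T'_I$. Indeed, before localization this algebra is graded, and $\eta$ is a unit of nonzero degree. Together with freeness over $\per'$, this shows that the complex of Lemma~\ref{lemma-chart}(2) stays exact after base change to $S'$ and to $S''$.

Let $N$ be an $S''$-module. Then $N\oplus N$ is a finite iterated extension of shifts of the complexes
\[X_I=T''_I\Lotimes_{S''}N=T'_I\Lotimes_{S'}N.\]
Their homology lies in degrees between $0$ and the global dimension of $S'$. It suffices to bound the flat dimension of $X_I$ over $S''$, independently of $N$. We drop the index $I$.

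The grading defines a derivation $D$ of $T'$, which multiplies a homogeneous element by its degree. The element $D(h)=\pm4(\eta-\eta^{-1})$ is a central unit, because $(\eta-\eta^{-1})^2=p_1^2-4\notin\fm$. Divide $D$ by this unit. Then $x\mapsto x+\varepsilon D(x)$ induces an isomorphism $T'/(h^2)\cong T''[\varepsilon]/(\varepsilon^2)$ that sends $h$ to $\varepsilon$. We obtain a map of complexes of $T''$-bimodules
\[T''\Lotimes_{T'}T''\to T''\Lotimes_{T''[\varepsilon]/(\varepsilon^2)}T''\cong\bigoplus_{s\ge0}T''[s].\]
It is an isomorphism on homology in degrees $0$ and $1$, and the source has no other homology. So $T''\Lotimes_{T'}T''\cong T''\oplus T''[1]$.

Consequently $X$ is a direct summand of
\[T''\Lotimes_{T'}X\cong S''\Lotimes_{S'}X,\]
as a complex of $S''$-modules. The flat dimension of the right side over $S''$ is at most that of $X$ over $S'$, which is at most twice the global dimension of $S'$.
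\end{proof}

\section{Roots of unity}

A prime algebra that is finite over its center is \term{homologically homogeneous} if all its simple modules have the same finite projective dimension. The center of such an algebra is normal \cite{StV}. The algebra is a \term{twisted noncommutative crepant resolution} of its center if it is also Azumaya in codimension one; see \cite{VdB}.

\begin{theorem}\label{thm-nccr}
Suppose $q$ is a root of unity, $\vec w$ is not resonant, and no $w_i$ is $\pm2$. Then every simple $S_{\vec w}$-module has projective dimension $6g-6+2v$, and $S_{\vec w}$ is a twisted noncommutative crepant resolution of $Z_{\vec w}$.
\end{theorem}

\begin{proof}
Let $N$ be a simple $S_{\vec w}$-module. It is finite dimensional. By Lemma~\ref{lemma-Gor} below, $\Ext^s_S(N,S)\cong\Ext^s_O(N,O)$ for a polynomial ring $O$ in $3M$ variables. This is nonzero exactly for $s=3M$. The elements $p_i-w_i$ form a central regular sequence in $S$, so
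\[\Ext^s_{S_{\vec w}}(N,S_{\vec w})\cong\Ext^{s+v}_S(N,S)\]
is nonzero exactly for $s=3M-v=6g-6+2v$. The projective dimension of $N$ is finite by Theorem~\ref{thm-sliced}, so it equals this number.

Thus $S_{\vec w}$ is homologically homogeneous, and $Z_{\vec w}$ is normal. The singular locus of $Z_{\vec w}$ then has codimension at least two, and all other points are Azumaya by Theorem~\ref{thm-FKL}.
\end{proof}

\begin{lemma}\label{lemma-Gor}
If $q$ is a root of unity, then $S$ is finite and free over a central polynomial ring $O$ in $3M$ variables, and $\Hom_O(S,O)\cong S$ as left $S$-modules.
\end{lemma}

\begin{proof}
Fix an ideal triangulation of $\Sigma$. It has $3M$ edges. Intersection numbers with the edges identify multicurves with a normal monoid $\Gamma\subset\ints^{3M}$, defined by the condition that the number of arcs in each corner of each triangle is a nonnegative integer. The point $\gamma_0=(2,\dotsc,2)$ has one arc in every corner. So the set of interior points of $\Gamma$ is $\gamma_0+\Gamma$.

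Filter $S$ by the total intersection number. Then $\gr S$ is the monoid algebra of $\Gamma$, twisted by a bicharacter whose values are roots of unity \cite{AF,FKL1}. Let $\ell$ be a sufficiently divisible integer. By \cite{FKL1}, every monomial of $\cx[\ell\Gamma]\subset\gr S$ is the leading term of a central element, namely a product of Chebyshev polynomials of curves. Moreover, $\gr S\cong\cx[\Gamma]$ as a module over $\cx[\ell\Gamma]$.

Choose a homogeneous system of parameters of $\cx[\ell\Gamma]$, lift it to the center, and let $O$ be the ring that the lifts generate. By Hochster's theorem $\cx[\Gamma]$ is Cohen--Macaulay. So $\gr S$ is free over $\gr O$, and $S$ is free over $O$.

Now $\gr\Hom_O(S,O)=\Hom_{\gr O}(\gr S,\gr O)$. As a $\cx[\ell\Gamma]$-module, this is the canonical module of $\cx[\Gamma]$, which has one basis vector for each interior point of $\Gamma$; see \cite[Theorem~6.3.5]{BH}. Each monomial of $\gr S$ acts on it injectively, since a power of that monomial is a scalar multiple of a monomial of $\cx[\ell\Gamma]$. So it is freely generated over $\gr S$ by the vector of degree $\gamma_0$. Any lift of that vector freely generates $\Hom_O(S,O)$.
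\end{proof}

\end{document}
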